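\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exa}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\def\bC{\mathbb C}\def\bZ{\mathbb Z}\def\bN{\mathbb N}\def\bS{\mathbb S}
\def\fa{\mathfrak a}\def\fg{\mathfrak g}\def\fh{\mathfrak h}\def\fk{\mathfrak k}
\def\fl{\mathfrak l}\def\fm{\mathfrak m}\def\fn{\mathfrak n}\def\fs{\mathfrak s}
\def\fv{\mathfrak v}\def\cc{{\bf c}}\def\1{{\bf 1}}
\def\cC{\mathcal C}\def\cF{\mathcal F}\def\cO{\mathcal O}\def\cP{\mathcal P}
\def\cT{\mathcal T}\def\ch{{\rm char}\,}\def\Cl{{\rm Cl}}\def\ad{{\rm ad}\,}

\begin{document}
\title[The N=1 BMS superalgebra and its higher truncations]
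{Equivalences, characters, and submodules for the N=1 BMS superalgebra and its higher truncations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the categories containing the reducible Verma modules of the N=1 BMS superalgebra with $c_M\ne0$ are equivalent to module categories of the three-dimensional Poincar\'e algebra or of its N=1 superextension. Analogous equivalences hold in the Ramond sector and for truncated current Virasoro and super-Virasoro algebras of every order. We deduce the characters of all irreducible highest weight modules over these algebras. For the N=1 BMS superalgebra and $W(2,2)$ with $c_M\neq0$, we also list all submodules of every Verma module.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Extensions of the Virasoro algebra by a nilpotent ideal occur as symmetries of flat space gravity and of non-relativistic field theories. The basic example is the BMS algebra. It describes the asymptotic symmetries of three-dimensional gravity at null infinity \cite{BC}, and is called $W(2,2)$ in vertex algebra theory \cite{ZD}. It is the case $d=1$ of the truncated current algebra ${\rm Vir}\otimes\bC[t]/(t^{d+1})$. The cases $d\ge2$ arise from higher-order Galilean contractions \cite{RR}.

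Wilson \cite{Wi} determined, for every $d$, which Verma modules are irreducible. For $W(2,2)$, Radobolja \cite{R} found that a reducible Verma module may contain a subsingular vector, and conjectured when this happens; see also \cite{JZ}. Recently Adamovi\'c, Peng, Radobolja and Yang \cite{APRY} found $\mathfrak{sl}_2$ fusion rules among the irreducible $C_1$-cofinite $W(2,2)$-modules. Much more is known for truncated currents of finite-dimensional reductive Lie algebras \cite{MS,Ch,CT,CHZ}.

The N=1 BMS superalgebra comes from flat supergravity \cite{BDMT}, and the irreducibility criterion for its Verma modules is in \cite{LPXZ}. The work closest to ours is that of Jiang, Liu, Pei and Zhao \cite{JLPZ}. For $c_M\neq0$ they classify the singular and subsingular vectors, compute the irreducible characters, and exhibit one composition series of each Verma module. They do the same for $W(2,2)$. To our knowledge, the full list of submodules has not been given, and the irreducible characters have not been computed in the Ramond sector or for $d\ge2$. We settle these questions by identifying the whole category in which a reducible Verma module lies.

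Let $\fv$ be the Virasoro, Neveu--Schwarz ($\epsilon=\frac12$) or Ramond ($\epsilon=0$) algebra, with even basis $L_n,\cc$ and odd basis $G_\alpha$, $\alpha\in\epsilon+\bZ$. Fix $d\ge1$. Let $\fg$ be spanned by $L_nt^j,\cc t^j$ for $j=0,\dots,d$ and by $G_\alpha t^j$ for $j\in J$, with powers of $t$ above $d$ set to zero. Here $J=\emptyset$ in the Virasoro case, and otherwise
\[
J=\{0,1,\dots,d\}\quad\text{or}\quad J=\{\tfrac12,\tfrac32,\dots,d-\tfrac12\}.
\]
The algebra of \cite{JLPZ} is the case $d=1$, $J=\{\frac12\}$, $\epsilon=\frac12$, and $\epsilon=0$ gives its Ramond sector.

Let $V(c,h)$ be the Verma module on whose top $\cc t^j$ and $L_0t^j$ act by $c_j$ and $h_j$, and let $L(c,h)$ be its irreducible quotient. By Corollary \ref{cases}, the characters only need to be found when
\begin{equation}\label{res}
c_d\neq0\quad\text{and}\quad 2h_d+\frac{p^2-1}{12}c_d=0\quad\text{for some }p\in\bZ_+ .
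\end{equation}
Put $\bar L_0=L_0+\frac{p^2-1}{24}\cc$. Put $\nu=1$ if $G_{p/2}$ exists in $\fv$, and $\nu=2$ otherwise. Let $\fl\subset\fg$ be the finite-dimensional subalgebra spanned by the $\bar L_0t^j$, the $L_{\pm p}t^j$ and, if $\nu=1$, the $G_{\pm p/2}t^j$. Let $\Cl$ be the Clifford superalgebra on $|J|$ odd generators in the Ramond case, and $\Cl=\bC$ otherwise.

The category $\cO_p(\fg,c)$ consists of the modules of central charge $c$ on which $\fg_+$ and $\bar L_0t^d$ act locally nilpotently, in the sense of Definition \ref{cat}. The category $\cO(\fl)$ consists of the $U(\fl)\otimes\Cl$-modules with the same nilpotency properties.

\vskip0.2cm
\noindent{\bf Main Theorem 1.} (Theorems \ref{equiv}, \ref{verma} below) {\it Let $c_d\ne0$ and $p\in\bZ_+$. There is an equivalence of categories
\[
\cO_p(\fg,c)\simeq\cO(\fl)
\]
that takes Verma modules over $\fg$ to Verma modules over $\fl$, tensored with a simple $\Cl$-module. In particular, up to equivalence $\cO_p(\fg,c)$ is independent of $c$ and depends on $p$ only through $\nu$.}
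\vskip0.2cm

For the algebra of \cite{JLPZ}, $\fl$ is the Poincar\'e algebra $\mathfrak{sl}_2\ltimes\bC^3$ when $p$ is even, and its N=1 superextension when $p$ is odd.

To state the character formula, define for $r\in\bC$
\begin{align}
\rho&=(d+1)\frac{(p-1)(13p+1)}{24}-|J|\,\frac{11p^2-12(2-\nu)p+6\epsilon-2}{48},\label{rho}\\
h_{p,r}&=-\frac{p^2-1}{24}c_0+\rho+\frac{(1-r)p}{2}.\label{hpr}
\end{align}
Put $\eta_j=h_j+\frac{p^2-1}{24}c_j$. Let $m$ be the largest $j\ge1$ with $\eta_j\neq0$, and let $m=0$ if there is none. Under \eqref{res} we have $m<d$. We call $(c,h)$ \emph{atypical} if $m=0$ and $h_0=h_{p,r}$ for some $r\in\bZ_+$, and \emph{typical} otherwise.

\vskip0.2cm
\noindent{\bf Main Theorem 2.} (Theorem \ref{char} below) {\it Assume \eqref{res}.

$(1)$ If $(c,h)$ is typical, then
\[
\ch L(c,h)=(1-q^{\nu p/2})^{d-m}\,\ch V(c,h).
\]

$(2)$ If $(c,h)$ is atypical and $h_0=h_{p,r}$, then
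\[
\ch L(c,h)=(1-q^{\nu p/2})^{d}(1-q^{r'p})\,\ch V(c,h),
\]
where $r'=r-\frac12$ if $\nu=1$ and $0\in J$, and $r'=r$ otherwise.}
\vskip0.2cm

The case $d=1$, $J=\{\frac12\}$, $\epsilon=\frac12$ gives the weights $h_{p,r}$ and the characters of \cite{JLPZ}. For that algebra we can go further and describe every submodule.

\vskip0.2cm
\noindent{\bf Main Theorem 3.} (Theorem \ref{sub} below) {\it Let $\fg$ be $W(2,2)$ or the N=1 BMS superalgebra in either sector. Assume \eqref{res} and write $h_0=h_{p,r}$ with $r\in\bC$. Put $\ell=\lceil r/\nu\rceil$ if $r\in\bZ_+$, and $\ell=0$ otherwise.

$(1)$ The nonzero submodules of $V(c,h)$ are Verma modules $N_{i,i}$ for $i\in\bN$, together with $\binom{\ell+1}{2}$ further modules $N_{i,j}$ for $0\le i<j\le\ell$. One has $N_{i,j}\subseteq N_{i',j'}$ if and only if $i\ge i'$ and $j\ge j'$.

$(2)$ $V(c,h)$ has exactly $\frac1{\ell+1}\binom{2\ell}{\ell}$ composition series. It is uniserial if and only if $\ell\le1$.}
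\vskip0.2cm

The series found in \cite{JLPZ} is the one that uses only the modules $N_{i,i}$ and $N_{i,i+1}$. Another consequence of Main Theorem 1 is a description of all finite length modules with atypical factors (Corollary \ref{fd}).

Our proofs construct no singular vectors in $V(c,h)$ and do not use the results of \cite{JLPZ}. Reduction to a stabilizer is the little group idea of Wigner and Mackey, applied to the BMS group in \cite{BO}. For truncated currents of reductive algebras, a reduction to centralizers was obtained in \cite{Ch,CT} by parabolic induction and twisting functors. We argue differently. We first put the Poisson bracket of $\fv$ in normal form, adapting Weinstein's splitting and formal linearization theorems \cite{We}; a global geometric counterpart is in \cite{AM}. We pass to truncated currents by extracting coefficients, as in \cite{RT}, and then quantize. The outcome resembles Losev's decomposition theorem \cite{Lo}. What makes quantization possible here is that for $d\ge1$ ordering corrections enter only the brackets between elements of $\fv t^0$, where one cohomology argument removes them.

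Section 2 fixes notation and treats the easy cases. Section 3 constructs the equivalence. Section 4 finds its effect on highest weights, including the shift $\rho$. Section 5 derives the characters and the submodules.

We work over $\bC$, and write $\bN$ and $\bZ_+$ for the non-negative and the positive integers. Modules and submodules are $\bZ_2$-graded, and homomorphisms are even. Highest weight modules are named only up to a change of parity. Brackets, monomials and cochains follow the usual sign rule.

\section{Preliminaries}

In this section we introduce the algebras, modules and categories used later.

\subsection{The algebras}

The element $\cc$ is central in $\fv$, and
\begin{align*}
[L_n,L_{n'}]&=(n-n')L_{n+n'}+\tfrac{n^3-n}{12}\delta_{n+n',0}\cc,\qquad
[L_n,G_\alpha]=(\tfrac n2-\alpha)G_{n+\alpha},\\
[G_\alpha,G_{\alpha'}]&=2L_{\alpha+\alpha'}+\tfrac{4\alpha^2-1}{12}\delta_{\alpha+\alpha',0}\cc .
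\end{align*}
In the Virasoro case the $G_\alpha$ are absent. The \emph{degree} of $L_n$ or $G_\alpha$ is its index, and $\cc$ has degree $0$. Subscripts $+,0,-$ on a graded algebra denote its parts of positive, zero and negative degree.

\begin{defi}
Let $I=\{0,1,\dots,d\}$ and let $J$ be as in Section 1. For a Lie superalgebra $\fa$ put
\[
\cT(\fa)=\bigoplus_{j\in I}\fa_{\bar0}t^j\oplus\bigoplus_{j\in J}\fa_{\bar1}t^j,\qquad [xt^i,yt^j]=[x,y]t^{i+j},
\]
where $t^j=0$ for $j>d$ and $\deg xt^j=\deg x$. We set $\fg=\cT(\fv)$.
\end{defi}

For $d=1$ and $J\subseteq\{\frac12\}$ we also write $M_n=L_nt$, $Q_\alpha=G_\alpha t^{1/2}$ and $(c_L,c_M,h_L,h_M)=(c_0,c_1,h_0,h_1)$, as in \cite{JLPZ}.

Fix $p\in\bZ_+$. Let $X$ consist of $\bar L_0$, the $L_n$ with $n\ne0$, and the $G_\alpha$. Then $X\cup\{\cc\}$ is a basis of $\fv$, and an element of $X$ is determined by its degree and parity. For $x\in X$, let $x^*\in X$ have the same parity and the opposite degree. Let $\omega(x,y)$ be the coefficient of $\cc$ in $[x,y]$ in this basis. It vanishes unless $y=x^*$, and
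\[
\omega(L_n,L_{-n})=\frac{n(n^2-p^2)}{12},\qquad \omega(G_\alpha,G_{-\alpha})=\frac{4\alpha^2-p^2}{12}.
\]
So the radical $\fs$ of $\omega$ on the span of $X$ is spanned by $\bar L_0$, $L_{\pm p}$ and, if $\nu=1$, $G_{\pm p/2}$. It is a subalgebra, isomorphic to $\mathfrak{sl}_2$ if $\nu=2$ and to $\mathfrak{osp}(1|2)$ if $\nu=1$. An $\mathfrak{sl}_2$-triple in it is
\begin{equation}\label{triple}
\tfrac1pL_p,\qquad -\tfrac2p\bar L_0,\qquad -\tfrac1pL_{-p}.
\end{equation}
Let $\fm$ be the span of the remaining elements of $X$.

Let $\fv'$ be the space $\fv$ with the new bracket in which $\cc$ is central and
\[
[s,s']'=[s,s'],\qquad [s,a]'=0,\qquad [a,a']'=\omega(a,a')\cc\qquad(s,s'\in\fs,\ a,a'\in\fm).
\]
Then $\fg'=\cT(\fv')$ is the direct sum of the ideals $\fl=\cT(\fs)$ and $\fh=\cT(\fm\oplus\bC\cc)$.

\subsection{Verma modules}

Let $c,h\in\bC^{d+1}$. The elements $\cc t^j$ and $L_0t^j$ are central in $\fg_0$. Setting them equal to $c_j$ and $h_j$ turns $U(\fg_0)$ into $\bC$ or, in the Ramond case, into the Clifford algebra of a possibly degenerate form on the span of the $G_0t^j$. This algebra has one simple module $V_0$ up to parity. Let $V(c,h)$ be induced from $V_0$, with $\fg_+V_0=0$. It has a unique irreducible quotient $L(c,h)$. The eigenvalue of $L_0-h_0$ is the \emph{level}, and $V_0$ is the \emph{top}. The character is the trace of $q^{L_0}$, so
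\[
\ch V(c,h)=(\dim V_0)\,q^{h_0}\prod_{n\ge1}\frac{(1+q^{n-\epsilon})^{|J|}}{(1-q^n)^{d+1}}.
\]

Let $\bS$ be a simple $\Cl$-module. It has dimension $2^{\lceil |J|/2\rceil}$ in the Ramond case and $1$ otherwise. Under \eqref{res}, $[G_0t^j,G_0t^{d-j}]$ acts on $V_0$ by $-p^2c_d/12\neq0$. The form above is then nondegenerate, so $\dim V_0=\dim\bS$.

For $\lambda\in\bC^{d+1}$, let $\Delta(\lambda)$ be the Verma module over $\fl$ on whose generator $\bar L_0t^j$ acts by $\lambda_j$.

The next lemma is a version of the triangularity argument of \cite{ZD,Wi,LPXZ}.

\begin{lem}\label{irr}
Let $V$ be a Verma module over $\fa=\fg$ or $\fa=\fl$, with top $V_0$. Suppose that $[x,x^*]t^d$ acts on $V_0$ by a nonzero scalar for each $x$ of positive degree in $X$, respectively in $X\cap\fs$. Then $V$ is irreducible.
\end{lem}

\begin{proof}
Give $xt^j$ the height $j-d/2$, and put $(xt^j)^*=x^*t^{d-j}$. This reverses degree and height. For a PBW monomial $u$ of $U(\fa_-)$, let $u^*$ be the product of the starred factors.

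Let $u,u'$ be PBW monomials of the same degree. After straightening, $u^*u'$ acts on $V_0$ as a sum of products of iterated brackets of degree $0$, and each product uses every factor of $u^*u'$ once. Such a bracket involves at least two factors, and it vanishes if their exponents of $t$ add up to more than $d$. So in a nonzero bracket the heights add up to at most $0$. Equality holds only for two factors whose exponents add up to $d$.

Hence $u^*u'V_0=0$ if $u'$ has greater height than $u$. If the heights agree, then $u^*u'$ acts as $a_{u,u'}+b_{u,u'}G_0t^d$ with scalar coefficients, and $a_{u,u'}\ne0$ exactly when $u=u'$. The second term is present only if $G_0t^d\in\fa$, and $(G_0t^d)^2=0$. Thus at each level the matrix $(u^*u'|_{V_0})$ is block triangular with invertible diagonal blocks. Every nonzero submodule therefore meets $V_0$.
\end{proof}

\begin{cor}\label{cases}
If $2h_d+\frac{p^2-1}{12}c_d\neq0$ for all $p\in\bZ_+$, then $L(c,h)=V(c,h)$. If $c_d=h_d=0$, then $L(c,h)$ is pulled back from the algebra with $d-1$ in place of $d$. In all other cases \eqref{res} holds for exactly one $p$.
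\end{cor}

\begin{proof}
The first assertion follows from Lemma \ref{irr}. For the second, the pullback of the irreducible module with parameters $(c_j,h_j)_{j<d}$ is irreducible and has the required top. The third is clear.
\end{proof}

If this descent reaches $d=0$, the algebra is the Virasoro, Neveu--Schwarz or Ramond algebra, whose irreducible characters are known \cite{FF,IK}. From now on $c_d\neq0$ and $p$ are fixed.

\subsection{The categories}

Put $\bar M=\bar L_0t^d$.

\begin{defi}\label{cat}
Let $\fa$ be $\fg$, $\fg'$ or $\fl$. An $\fa$-module is \emph{admissible} if each vector is killed by some power of $\bar M$, and by the degree $n$ part of $U(\fa_+)$ for all large $n$.

For $\fa=\fg$ or $\fg'$, let $\cC(\fa)$ be the category of admissible modules on which $\cc t^d$ acts by $c_d$. Let $\cO_p(\fa,c)$ be its full subcategory on which each $\cc t^j$ acts by $c_j$. Let $\cO(\fl)$ be the category of $U(\fl)\otimes\Cl$-modules that are admissible over $\fl$.
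\end{defi}

We do not require $L_0$ to be diagonalizable. Since $d\ge1$, we have $(\ad\bar M)^2=0$ on $\fa$, so $\ad\bar M$ is locally nilpotent on $U(\fa)$. Hence $V(c,h)$ lies in $\cO_p(\fg,c)$ under \eqref{res}.

Let $\cF=S(\fh_-)$ be the Fock space. The following is the algebraic Stone--von Neumann theorem, cf.\ \cite[\S1.7]{FLM}.

\begin{lem}\label{SvN}
The functors $W\mapsto W^{\fh_+}$ and $N\mapsto\cF\otimes N$ are mutually inverse equivalences between $\cO_p(\fg',c)$ and $\cO(\fl)$.
\end{lem}

\begin{proof}
For $a,a'\in\fm$ of equal parity, $[at^i,a't^j]$ acts by $\omega(a,a')c_{i+j}$, where $c_j=0$ for $j>d$. This form is nondegenerate, because $c_d\ne0$ and $j\mapsto d-j$ preserves $I$ and $J$. So $\fh_0$ acts through $\Cl$, and there are homogeneous bases $\xi_i$ of $\fh_-$ and $\partial_i$ of $\fh_+$ with $[\partial_i,\xi_j]=\delta_{ij}$.

On an admissible module $W$, the operator $e=\prod_i\sum_k\frac{(-1)^k}{k!}\xi_i^k\partial_i^k$ is defined and projects onto $W^{\fh_+}$. Taylor's formula $w\mapsto\sum_{\bf k}\pm\frac1{{\bf k}!}\xi^{\bf k}\otimes e\,\partial^{\bf k}w$ inverts the multiplication map $\cF\otimes W^{\fh_+}\to W$. Finally, $\fl$ and $\fh_0$ supercommute with $\fh_\pm$.
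\end{proof}

\section{Reduction to a finite-dimensional superalgebra}

In this section we show that $\cC(\fg)$ and $\cC(\fg')$ are isomorphic.

We use formal, possibly infinite, linear combinations of monomials. A sequence of such sums \emph{converges} if each coefficient is eventually constant, and continuity refers to this notion. The \emph{length} of a monomial is its number of factors.

\subsection{A normal form for the Poisson bracket}

Let $P_n$ be the space of formal combinations of supercommutative monomials in $X$ of degree $n$, and let $P=\bigoplus_nP_n$. We regard $\fv$ as a subspace of $P$ by setting $\cc=1$.

The brackets of $\fv$ and $\fv'$ extend to continuous Poisson brackets $\{\,,\}$ and $\{\,,\}'$ on $P$. Indeed, let $f,g$ have fixed degrees. A monomial has finitely many factorizations, and the degree of $\partial f/\partial x$ determines $\deg x$. So each coefficient of either bracket of $f$ and $g$ involves only finitely many coefficients of $f$ and $g$.

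A \emph{substitution} sends each variable $x$ to $x$ plus a formal combination of monomials of length at least $2$ with the degree and parity of $x$. A given monomial occurs in the images of only finitely many monomials, so a substitution defines a continuous endomorphism of $P$. It is unitriangular with respect to length. Hence it is bijective, and its inverse is a substitution.

The Lie superalgebra $\fk=\fv'/\bC\cc=\fs\oplus\fm$ acts on $P$ by $x\cdot f=\{x,f\}'$. Its ideal $\fm$ is central.

\begin{lem}\label{H2}
Every even, degree-preserving $2$-cocycle of $\fk$ with values in $P$ is the coboundary of an even, degree-preserving $1$-cochain.
\end{lem}

\begin{proof}
An element $a\in X\cap\fm$ acts as a nonzero multiple of $\partial/\partial a^*$. So the $P$-valued cochains of $\fm$ of any fixed degree form a formal de Rham complex in the variables $X\cap\fm$, with the variables $X\cap\fs$ as parameters. Count the occurrences of each variable, treating ${\rm d}a$ as an occurrence of $a$. The complex is the direct product of the resulting multihomogeneous subcomplexes. By the Euler homotopy, each of them is acyclic unless no variable from $\fm$ occurs. Thus homogeneous $1$- and $2$-cocycles of $\fm$ are coboundaries, and $P^{\fm}$ consists of the series in $X\cap\fs$.

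Let $\gamma$ be the given cocycle. After subtracting a coboundary, $\gamma(\fm,\fm)=0$. For $s\in X\cap\fs$, the map $\gamma(s,\cdot)$ is then a $1$-cocycle of $\fm$. Subtracting the coboundary of a cochain supported on $\fs$, we get $\gamma(\fk,\fm)=0$. The cocycle identity now gives $\gamma(\fs,\fs)\subset P^\fm\subset\prod_kS^k(\fs)$.

It remains to use $H^2(\fs,S^k(\fs))=0$. For $\mathfrak{sl}_2$ this is Whitehead's lemma. The same proof applies to $\mathfrak{osp}(1|2)$, since its finite-dimensional modules are completely reducible \cite{DH} and its Casimir operator is nonzero on the nontrivial simple ones. At each step we keep the even, degree-preserving component of the primitive.
\end{proof}

For $s\in\fs$ and $a\in\fm$, let $\pi(s)a$ be the $\fm$-component of $[s,a]$. This is the representation of $\fs$ on $\fv/(\fs+\bC\cc)$. It preserves $\omega$, because $\omega$ is a cocycle with radical $\fs$. So there is a unique $K_s\in P$, quadratic in $X\cap\fm$, with
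\[
\{K_s,a\}'=\pi(s)a\qquad(a\in\fm).
\]
By uniqueness, $\{K_s,K_{s'}\}'=K_{[s,s']}$. Give the variables in $\fm$ the \emph{weight} $w=1$, and those in $\fs$ the weight $w=2$.

\begin{pro}\label{normal}
There is a substitution $\phi$ such that $\{\phi f,\phi g\}=\phi\{f,g\}'$ for all $f,g\in P$, and
\[
\phi^{\pm1}(s)=s\mp K_s+(\text{terms of weight at least }3)\qquad(s\in\fs).
\]
\end{pro}

\begin{proof}
The bracket $\{\,,\}'$ lowers weight by exactly $2$, and $\{\,,\}$ lowers it by at most $2$. The part of $\{\,,\}$ that lowers weight by $2$ is given by
\[
(a,a')\mapsto\omega(a,a'),\qquad(s,a)\mapsto\pi(s)a,\qquad(s,s')\mapsto[s,s'].
\]
For this leading bracket, the elements $s-K_s$ commute with $\fm$ and satisfy the relations of $\fs$. Let $\psi_0$ be the substitution $a\mapsto a$, $s\mapsto s-K_s$, which preserves weight. Then $\{f,g\}_1=\psi_0^{-1}\{\psi_0f,\psi_0g\}$ has leading part $\{\,,\}'$.

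Suppose that $k\ge1$ and that a continuous Poisson bracket $\{\,,\}_k$ satisfies
\[
\{x,y\}_k=\{x,y\}'+\gamma(x,y)+(\text{terms of higher weight})\qquad(x,y\in X),
\]
where $\gamma(x,y)$ has weight $w(x)+w(y)-2+k$. The Jacobi identity for $x,y,z$, read in weight $w(x)+w(y)+w(z)-4+k$, says that $\gamma$ is a $2$-cocycle of $\fk$. By Lemma \ref{H2},
\[
\gamma(x,y)=\{x,\beta(y)\}'+\{\beta(x),y\}'-\beta([x,y]'),\qquad \beta(\cc)=0.
\]
Taking a weight component, we may assume that $\beta(x)$ has weight $w(x)+k$. Then $\beta(x)$ has no constant term. It has no linear term either, since $x$ is the only variable of its degree and parity. So $\psi_k:x\mapsto x-\beta(x)$ is a substitution. The bracket $\{f,g\}_{k+1}=\psi_k^{-1}\{\psi_kf,\psi_kg\}_k$ satisfies our hypothesis with $k+1$ in place of $k$.

Since $\psi_k-1$ raises weight by at least $k$, the products $\psi_0\psi_1\cdots\psi_k$ converge. Their limit is the required $\phi$.
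\end{proof}

\subsection{Completed enveloping algebras}

In this subsection $\fa$ is $\fg$ or $\fg'$, and $\fv$ and $P$ carry the corresponding brackets. Write $x^{[k]}=xt^{d-k}$ and call $k$ the \emph{order}. It runs over $I$ for even $x$ and over $J$ for odd $x$. Reading terms of negative order as zero, we have
\begin{equation}\label{order}
[x^{[k]},y^{[l]}]=[x,y]^{[k+l-d]}.
\end{equation}

Let $U=U(\fa)/(\cc^{[0]}-c_d)$. The \emph{letters} are the $x^{[k]}$ with $x\in X$ and the $\cc^{[k]}$ with $k\ge1$. Arrange them in a fixed sequence of non-decreasing degree. The corresponding PBW monomials $\mu=\mu_-\mu_0\mu_+$ form a basis of $U$. The order of a monomial is the sum of the orders of its letters. We define two spaces:
\begin{itemize}
\item $E_{n,k}$ consists of the formal combinations of PBW monomials of degree $n$ whose order is one of $k,k-d,k-2d,\dots$;
\item $\cP_{n,k}$ consists of the formal combinations of supercommutative monomials in the letters of degree $n$ and order exactly $k$.
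\end{itemize}
Both vanish for $k<0$. Keeping the terms of order $k$ gives the \emph{symbol} map $\sigma_k:E_{n,k}\to\cP_{n,k}$, with kernel $E_{n,k-d}$. Writing monomials in PBW form gives a section $f\mapsto{:}f{:}$ of it. As for $P$, formula \eqref{order} defines a continuous Poisson bracket on $\cP=\bigoplus\cP_{n,k}$.

\begin{lem}\label{complete}
$(1)$ A vector $v$ of a module in $\cC(\fa)$ is killed by all but finitely many PBW monomials of degree $n$ and order at most $k$. So $E=\sum E_{n,k}$ acts on all these modules.

$(2)$ An element of $E$ is determined by these actions. A sequence $u_i\in E_{n,k}$ converges if and only if $u_iv$ is eventually constant for every such $v$.

$(3)$ Composition makes $E$ an associative superalgebra. For $u\in E_{n,k}$ and $u'\in E_{n',l}$, we have $uu'\in E_{n+n',k+l}$ and $[u,u']\in E_{n+n',k+l-d}$, with
\[
\sigma_{k+l}(uu')=\sigma_k(u)\sigma_l(u'),\qquad\sigma_{k+l-d}[u,u']=\{\sigma_k(u),\sigma_l(u')\}.
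\]
\end{lem}

\begin{proof}
(1) Only finitely many $\mu_+$ have $\mu_+v\ne0$. For each of them, the degree leaves finitely many choices of $\mu_-$. The letter $\bar M$ is central in $\fa_0$, and a power of it kills $\mu_+v$. Every other letter of degree $0$ is odd or has positive order, so its exponent is bounded.

(2) For $N\in\bZ_+$, let $A_N\subset U$ be the left ideal generated by $\bar M^{3N+1}$ and by the elements of $U(\fa_+)$ of degree greater than $N$. It contains all elements of $U$ of degree greater than $N$. As $\ad\bar M$ is locally nilpotent, $U/A_N$ lies in $\cC(\fa)$.

If $\deg\mu_+\le N$, then $\mu_+$ has at most $2N$ factors, so
\[
\mu_+\bar M^{3N+1}\in\bar M^{N+1}\bC[\bar M]U(\fa_+).
\]
Hence every PBW monomial occurring in an element of $A_N$ has $\deg\mu_+>N$ or contains $\bar M$ more than $N$ times. For large $N$, the coefficient of a given monomial in $u$ can therefore be read off from the action of $u$ on $1+A_N$. Together with (1), this proves (2).

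(3) For finite sums, the assertions follow from \eqref{order}, since each bracket lowers order by $d$. In general, take finite sums $u_i\to u$ and $u_i'\to u'$. For each $v$, the vector $u_iu_i'v$ is eventually $u(u'v)$. By (2), $u_iu_i'$ converges in $E_{n+n',k+l}$ to an element acting as the composite. The remaining assertions pass to the limit.
\end{proof}

We next transfer Poisson identities from $P$ to $\cP$. For $x\in X\cup\{\cc\}$ put $x(z)=\sum_kx^{[k]}z^k$, and compute modulo powers of $z$ above $d$. The element $\cc(z)=c_d+\cdots$ is invertible. For $f\in P_n$ of homogeneous parity, define $f^{[k]}\in\cP_{n,k}$ by
\begin{equation}\label{jet}
\sum_kf^{[k]}z^k=\cc(z)\,f\Big(\big(x(z)/\cc(z)\big)_{x\in X}\Big).
\end{equation}
Here $k\in I$ for even $f$ and $k\in J$ for odd $f$. Different monomials of $f$ contribute different monomials, so $f\mapsto f^{[k]}$ is defined and continuous. On $\fv\subset P$ it agrees with the earlier notation.

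\begin{lem}\label{jets}
We have $\{f^{[k]},g^{[l]}\}=\{f,g\}^{[k+l-d]}$.
\end{lem}

\begin{proof}
Extend $x\mapsto x(z)$ to an algebra homomorphism $u\mapsto u(z)=\sum u_kz^k$ on the Poisson superalgebra $S(\fv)[\cc^{-1}]$. We claim that $\{u_k,v_l\}=\{u,v\}_{k+l-d}$, where $k$ and $l$ lie in $I$ or $J$ according to the parities of $u$ and $v$. For fixed $v$ and $l$, the claim reads
\[
\{u(z),v_l\}=z^{d-l}\{u,v\}(z).
\]
Both sides obey the Leibniz rule in $u$, so it is enough to treat $u\in\fv$. By skew-symmetry, we may reduce to $v\in\fv$ in the same way. That case is \eqref{order}.

For a polynomial $f\in P$, the element $\tilde f=\cc f(x/\cc)$ is the unique element of $S(\fv)[\cc^{-1}]$ that is homogeneous of polynomial degree one and equals $f$ at $\cc=1$. Hence $\{\tilde f,\tilde g\}=\widetilde{\{f,g\}}$. This proves the lemma for polynomials, and continuity gives the general case.
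\end{proof}

\subsection{The equivalence}

From now on $E$ refers to $\fg$, and $E'$ to $\fg'$.

\begin{pro}\label{Psi}
There is a homomorphism of Lie superalgebras $\Psi:\fg'\to E$ such that $\Psi(\cc^{[k]})=\cc^{[k]}$ and
\begin{equation}\label{Psiform}
\Psi(x^{[k]})={:}\phi(x)^{[k]}{:}-\delta_{k,d}\,\beta(x),\qquad\beta(x)\in E_{\deg x,0}\qquad(x\in X).
\end{equation}
\end{pro}

\begin{proof}
Put $\Psi_0(x^{[k]})={:}\phi(x)^{[k]}{:}$ for $x\in X\cup\{\cc\}$. By Proposition \ref{normal} and Lemmas \ref{complete} and \ref{jets},
\begin{equation}\label{error}
[\Psi_0(x^{[k]}),\Psi_0(y^{[l]})]-\Psi_0\big(([x,y]')^{[k+l-d]}\big)\in E_{\deg x+\deg y,\;k+l-2d}.
\end{equation}
This space is zero unless $k=l=d$. In that case denote the left side by $\gamma(x,y)$. It lies in the supercommutative algebra $B=\bigoplus_nE_{n,0}$, and vanishes if $x$ or $y$ is $\cc$. The same results give
\begin{equation}\label{module}
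[\Psi_0(x^{[d]}),\phi(f)^{[0]}]=\phi(\{x,f\}')^{[0]}.
\end{equation}

Suppose that $J=I$ or $J=\emptyset$. Then $f\mapsto\phi(f)^{[0]}$ is a bijection $P\to B$. By \eqref{module} it identifies $B$ with the $\fk$-module $P$. The Jacobi identity in $E$ shows that $\gamma$ is an even, degree-preserving $2$-cocycle. By Lemma \ref{H2}, it is the coboundary of some $\beta$.

Suppose that $J$ consists of half-integers. Then only even elements have letters of order $0$ or $d$, and $f\mapsto f^{[0]}$ kills exactly the closed ideal generated by the odd variables. This ideal is stable under $\phi^{\pm1}$. So $f\mapsto\phi(f)^{[0]}$ identifies the series in the even variables with $B$. We obtain $\beta$ by applying Lemma \ref{H2} to the Virasoro algebra $\fv_{\bar0}$.

Define $\Psi$ by \eqref{Psiform}. Since $[B,B]=0$, the relations with $k=l=d$ now hold. The symbols are unchanged, so \eqref{error} holds for $\Psi$ and gives all the other relations.
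\end{proof}

\begin{theo}\label{equiv}
Pullback along $\Psi$ is an isomorphism of categories $\Psi^*:\cC(\fg)\to\cC(\fg')$. Consequently $V\mapsto(\Psi^*V)^{\fh_+}$ is an equivalence $\cO_p(\fg,c)\to\cO(\fl)$.
\end{theo}

\begin{proof}
\emph{Step 1: $\Psi^*$ is defined.} Let $v\in V\in\cC(\fg)$. A PBW monomial of degree $n$ has $\deg\mu_+\ge n$. So for large $n$ we have $E_{n,k}v=0$ for all $k$. The series $\Psi(\bar M)=\phi(\bar L_0)^{[0]}$ has no constant term, so its powers converge to $0$ in $E_{0,0}$ and eventually kill $v$. Thus $\Psi^*V$ is admissible. Module homomorphisms commute with $E$, so $\Psi^*$ is a functor.

\emph{Step 2: $\Psi$ extends to $E'$.} Let $u_i\to u$ in $E'_{n,k}$, where the $u_i$ are finite sums. By Step 1, $\Psi(u_i)v$ is eventually constant for every $v$. By Lemma \ref{complete}, $\Psi(u_i)$ converges in $E_{n,k}$. Its limit $\Psi(u)$ is characterized by acting on each $V$ as $u$ acts on $\Psi^*V$. By the same lemma, $\Psi:E'\to E$ is an algebra homomorphism and is continuous on each $E'_{n,k}$.

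\emph{Step 3: the extension is bijective.} On symbols, $\Psi$ induces the substitution $x^{[k]}\mapsto\phi(x)^{[k]}$, $\cc^{[k]}\mapsto\cc^{[k]}$ of $\cP$. It is bijective on each $\cP_{n,k}$, being unitriangular with respect to length. By induction on $k$, $\Psi:E'_{n,k}\to E_{n,k}$ is bijective.

\emph{Step 4: the inverse functor.} Let $\Theta:\fg\to E'$ be the restriction of $\Psi^{-1}$. By \eqref{jet}, the substitution in Step 3 sends $f^{[k]}$ to $\phi(f)^{[k]}$. Therefore
\begin{equation}\label{Theta}
\Theta(x^{[k]})\in{:}\phi^{-1}(x)^{[k]}{:}+E'_{\deg x,\,k-d}.
\end{equation}
So Steps 1 and 2 apply to $\Theta$. They give a functor $\Theta^*$ and a continuous extension $\Theta:E\to E'$. The map $\Psi\Theta$ is the identity on finite sums, hence on $E$. Thus the extension is $\Psi^{-1}$, and $\Theta^*$ is inverse to $\Psi^*$.

Both functors preserve the action of each $\cc t^j$. Lemma \ref{SvN} now gives the last assertion.
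\end{proof}

\section{Correspondence of Verma modules}

In this section we assume \eqref{res} and compute the image of $V(c,h)$. Note that $\Psi$ was constructed without reference to $c_0,\dots,c_{d-1}$ or $h$.

\subsection{Highest weights up to a constant}

\begin{lem}\label{hw}
There is $\lambda\in\bC^{d+1}$ such that $\Psi^*V(c,h)\cong\cF\otimes\bS\otimes\Delta(\lambda)$, compatibly with levels. We have $\lambda_j=0$ for $j>m$, and
\[
\lambda_m=\eta_m\ \text{ if }m\ge1,\qquad\lambda_0=\eta_0-b\ \text{ if }m=0,
\]
where $b$ is the constant term of $\beta(\bar L_0)$ in \eqref{Psiform}.
\end{lem}

\begin{proof}
Since $\Psi$ preserves degrees, the top $V_0$ is killed by $\fg'_+$ and is stable under $\fg'_0$. It has the dimension of $\bS$, so it is a simple $\Cl$-module. The even algebra $\fl_0$ commutes with $\Cl$, and hence acts on $V_0$ by scalars $\lambda_j$. By Theorem \ref{equiv}, $V(c,h)$ and $\Psi^*V(c,h)$ have the same submodules, so $V_0$ generates the latter. Thus $\Psi^*V(c,h)$ is a quotient of the induced module $\cF\otimes\bS\otimes\Delta(\lambda)$. The two have the same dimension at each level, so they are isomorphic.

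Only monomials made of letters of degree $0$ contribute to the action of $\Psi(\bar L_0^{[k]})$ on $V_0$. Since $\phi(\bar L_0)$ is even and $G_0^2=0$ in $P$, its part in the variables of degree $0$ is a series $F(\bar L_0)$ with $F(u)=u+O(u^2)$. Similarly, $\beta(\bar L_0)$ acts on $V_0$ as a series in $\bar M$, and hence by $b$. Put $c(z)=\sum c_{d-k}z^k$ and $\eta(z)=\sum\eta_{d-k}z^k$. Then $\eta(0)=0$, and
\[
\sum_{k=0}^d\lambda_{d-k}z^k\equiv c(z)F\big(\eta(z)/c(z)\big)-bz^d\pmod{z^{d+1}}.
\]
Now $\eta(z)=\eta_mz^{d-m}+O(z^{d-m+1})$ with $d-m\ge1$. Comparing coefficients up to $z^{d-m}$ finishes the proof.
\end{proof}

\subsection{The constant}

\begin{lem}\label{const}
The constant $b$ equals the number $\rho$ in \eqref{rho}.
\end{lem}

\begin{proof}
We may take $c_0=\dots=c_{d-1}=0$. Let $W=\cF\otimes\bS$, with $\fl$ acting as zero. The $\fg$-module $\Theta^*W$ is irreducible and graded by level, with top $\bS$. So it is $L(c,h)$ for some $h$ satisfying \eqref{res}, and the corresponding $\lambda$ is $0$. Lemma \ref{hw} gives $m=0$ and $\eta_0=b$. Let $\langle\cdot\rangle$ denote the normalized trace on the top. Since $[L_p,L_{-p}]=2p\bar L_0$,
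\[
2pb=\langle\Theta(L_p)\Theta(L_{-p})\rangle .
\]

By \eqref{Theta} and Proposition \ref{normal}, $\Theta(L_{\pm p})$ acts on $W$ as a sum of PBW monomials of order $d$ or $0$ in the letters $a^{[k]}$, $a\in X\cap\fm$. Each has length at least $2$, because $\fm$ has no even element of degree $\pm p$. Each contains at most one letter of degree $0$. The terms of length $2$ and order $d$ make up the operator $K_\pm$ by which ${:}(K_{L_{\pm p}})^{[d]}{:}$ acts.

Let $\mu,\mu'$ be two such monomials. By Wick's theorem, $\langle\mu\mu'\rangle$ is a sum over the matchings of the letters of $\mu$ with those of $\mu'$. A matched pair contributes only if its orders add up to $d$. The total order is at most $2d$, so there are at most two pairs. Hence
\[
2pb=\langle K_+K_-\rangle.
\]

For even quadratic operators of degrees $\pm p$ we have
\begin{equation}\label{str}
\langle K_+K_-\rangle=-\tfrac12\,{\rm str}\Big(\ad K_+\,\ad K_-\ \text{ on }\bigoplus_{0<n\le p}\fh_n\Big).
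\end{equation}
To check this, use bilinearity and the bases of Lemma \ref{SvN}. Monomials $\xi_i\partial_j$ contribute to neither side. The pairs of monomials that do contribute are the following, where $\theta,\theta'$ are odd elements of $\fh_0$.
\[
\begin{array}{l|c|c}
(K_+,K_-)&\langle K_+K_-\rangle&{\rm str}\\ \hline
(\partial_i^2,\ \xi_i^2),\ \ \xi_i\text{ even}&2&-4\\
(\partial_j\partial_i,\ \xi_i\xi_j),\ \ i\ne j&1&-2\\
(\theta\partial_i,\ \xi_i\theta'),\ \ \xi_i\text{ odd}&\frac12[\theta,\theta']&-[\theta,\theta']
\end{array}
\]

Since $K_\pm$ is quadratic, Lemma \ref{jets} gives $[K_\pm,a^{[k]}]=(\pi(L_{\pm p})a)^{[k]}$ on $W$. In the range of degrees in \eqref{str}, the operator $\pi(L_p)\pi(L_{-p})$ multiplies $L_n\in\fm$ by $-(p+n)(2p-n)$. It multiplies $G_\alpha\in\fm$ by $-(\frac p2+\alpha)(\frac{3p}2-\alpha)$. Therefore
\[
2pb=\frac{d+1}{2}\sum_{0<n<p}(p+n)(2p-n)-\frac{|J|}{2}\sum_{\substack{0<\alpha\le p\\ \alpha\neq p/2}}\Big(p^2-\big(\alpha-\tfrac p2\big)^2\Big).
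\]
The first sum is $p(p-1)(13p+1)/6$. The second, taken over $\alpha\in\epsilon+\bZ$, is $p(11p^2+6\epsilon-2)/12-(2-\nu)p^2$. This gives $b=\rho$.
\end{proof}

\begin{theo}\label{verma}
Assume \eqref{res}. The equivalence of Theorem \ref{equiv} sends $V(c,h)$ to $\bS\otimes\Delta(\lambda)$, where $\lambda_j=0$ for $j>m$ and
\[
\lambda_m=\eta_m\ne0\ \text{ if }m\ge1,\qquad -\tfrac2p\lambda_0=r-1\ \text{ if }m=0\text{ and }h_0=h_{p,r},\ r\in\bC.
\]
The map $N\mapsto\cF\otimes\bS\otimes N$ is an isomorphism from the lattice of submodules of $\Delta(\lambda)$ onto that of $V(c,h)$.
\end{theo}

\begin{proof}
The first assertion follows from Lemmas \ref{hw} and \ref{const} and from \eqref{hpr}. For the second, it remains to see that every submodule of $\bS\otimes\Delta(\lambda)$ has the form $\bS\otimes N$. A submodule is the sum of its $\bar L_0$-eigenspaces. Each eigenspace $D$ of $\Delta(\lambda)$ has a single parity, and the even endomorphisms of $\bS$ are scalars. So every $\Cl$-submodule of $\bS\otimes D$ is $\bS\otimes D'$ for a subspace $D'\subset D$.
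\end{proof}

\section{Irreducible characters and submodules of Verma modules}

In this section we solve the finite-dimensional problems to which Theorem \ref{verma} leads.

\subsection{Characters}

\begin{theo}\label{char}
Assume \eqref{res}. The ratio $\ch L(c,h)/\ch V(c,h)$ equals $(1-q^{\nu p/2})^{d-m}$ in the typical case. In the atypical case $h_0=h_{p,r}$ it equals $(1-q^{\nu p/2})^d(1-q^{r'p})$, with $r'$ as in Main Theorem 2.
\end{theo}

\begin{proof}
By Theorem \ref{verma}, it suffices to compute the corresponding ratio for $\Delta(\lambda)$ and its irreducible quotient. Let $\fl_{>m}$ be the ideal spanned by the $xt^j\in\fl$ with $j>m$. Since $\lambda_j=0$ for $j>m$, the Verma module $\bar\Delta$ of $\fl/\fl_{>m}$ with weight $\lambda$ is a quotient of $\Delta(\lambda)$.

The space $\fl_{>m}\cap\fl_-$ has $d-m$ even basis vectors of degree $-p$. If $\nu=1$, it also has $d-m$ odd ones of degree $-p/2$. As $(1-q^p)/(1+q^{p/2})=1-q^{p/2}$, we get
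\[
\ch\bar\Delta=(1-q^{\nu p/2})^{d-m}\,\ch\Delta(\lambda).
\]

If $m\ge1$, then $\lambda_m\ne0$. So $\bar\Delta$ is irreducible, by Lemma \ref{irr} with $m$ in place of $d$.

If $m=0$, then $\fl/\fl_{>0}$ is $\mathfrak{osp}(1|2)$ when $\nu=1$ and $0\in J$, and is $\mathfrak{sl}_2$ otherwise. Write $h_0=h_{p,r}$ with $r\in\bC$. The generator $v$ of $\bar\Delta$ has weight $r-1$ for the triple \eqref{triple}. For either algebra, $\bar\Delta$ is reducible exactly when $r\in\bZ_+$. Its maximal submodule is then the Verma module generated by $G_{-p/2}^{2r-1}v$, respectively $L_{-p}^rv$. This vector has level $r'p$.
\end{proof}

Together with Corollary \ref{cases}, this determines $\ch L(c,h)$ for all $c$ and $h$.

\begin{exa}
Take the Ramond sector of the N=1 BMS superalgebra with $p=1$, so that $h_M=0$. Formula \eqref{hpr} gives $h_{1,1}=-\frac3{16}$. This can be checked by hand. For $v$ in the top, put $u=(L_{-1}-\frac6{c_M}Q_{-1}Q_0)v$. Then $M_1u=Q_1u=0$ and $L_1u=(2h_L+\frac38)v$.
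\end{exa}

\subsection{Submodules and composition series}

Let $d=1$ and $J\subseteq\{\frac12\}$, and assume \eqref{res}. Then $m=0$. For $r\in\bC$, write $V[r]$ and $L[r]$ for the Verma module and the irreducible module with $h_L=h_{p,r}$. A composition series is a chain of submodules, descending from $V[r]$, with irreducible quotients and zero intersection.

For $\nu=2$, the algebra $\fl$ is Takiff $\mathfrak{sl}_2$, whose Verma modules were analysed by Mazorchuk and S\"oderberg \cite{MS}. We give a direct argument that covers both values of $\nu$.

\begin{theo}\label{sub}
Put $\ell=\lceil r/\nu\rceil$ if $r\in\bZ_+$, and $\ell=0$ otherwise. The nonzero submodules of $V[r]$ can be labelled bijectively as $N_{i,j}$, where $i=j\in\bN$ or $0\le i<j\le\ell$, so that the following hold.

$(1)$ $N_{i,j}\subseteq N_{i',j'}$ if and only if $i\ge i'$ and $j\ge j'$.

$(2)$ $N_{i,i}\cong V[r-\nu i]$, and
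\begin{align*}
N_{i,j}/N_{i,j+1}&\cong L[r-\nu j]&&(i\le j<\ell),\\
N_{i,j}/N_{i+1,j}&\cong L[\nu i-r]&&(i<j\le\ell),\\
N_{i,i}/N_{i+1,i+1}&\cong L[r-\nu i]&&(i\ge\ell).
\end{align*}

$(3)$ $V[r]$ has exactly $\frac1{\ell+1}\binom{2\ell}{\ell}$ composition series, and is uniserial if and only if $\ell\le1$.
\end{theo}

\begin{proof}
By Theorem \ref{verma}, we may work in $\Delta=\Delta(\lambda)$, where $\lambda_1=0$ and the generator $v$ has $\mathfrak{sl}_2$-weight $r-1$. Put $Y=M_{-p}$ if $\nu=2$. Put $Y=Q_{-p/2}$ if $\nu=1$, so that $Y^2=M_{-p}$. Then $U(\fl_-)=\bC[L_{-p},Y]$, and the vectors
\[
v_{a,k}=L_{-p}^aY^kv\qquad(a,k\in\bN)
\]
form a basis of $\Delta$.

Since $\lambda_1=0$, the module $\Delta$ is graded by powers of $t$. So the span $\Delta_k$ of the $v_{a,k}$, $a\in\bN$, is stable under $\mathfrak{sl}_2$. It is the Verma module of highest weight $r-\nu k-1$, which is reducible exactly when $k<\ell$. In that case its only proper nonzero submodule is the span $\Delta_k'$ of the $v_{a,k}$ with $a\ge r-\nu k$. Define
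\[
N_{i,j}=\bigoplus_{i\le k<j}\Delta'_k\oplus\bigoplus_{k\ge j}\Delta_k .
\]
This space is stable under $\mathfrak{sl}_2$. It is stable under $Y$, because $Yv_{a,k}=v_{a,k+1}$. As $\mathfrak{sl}_2$ and $Y$ generate $\fl$, it is a submodule.

Conversely, let $N\neq0$ be a submodule. We have
\[
\bar Mv_{a,k}=ap\,v_{a-1,\,k+2/\nu}.
\]
So $\bar M$ acts on each $\bar L_0$-eigenspace as a single nilpotent Jordan block. The invariant subspaces of such a block are the kernels of its powers, and here these are spanned by basis vectors. Hence $N=\bigoplus_k(N\cap\Delta_k)$, and each summand is $0$, $\Delta'_k$ or $\Delta_k$. Applying $Y$ shows that a nonzero summand is followed by a nonzero one, and that $\Delta_k\subset N$ implies $\Delta_{k+1}\subset N$. Thus $N$ is one of the $N_{i,j}$.

Part (1) is clear from the definition. The module $N_{i,i}$ is freely generated over $U(\fl_-)$ by the highest weight vector $v_{0,i}$. The three quotients in (2) are the irreducible $\mathfrak{sl}_2$-modules $\Delta_j/\Delta_j'$, $\Delta_i'$ and $\Delta_i$, with $\fl_{>0}$ acting as zero. Theorem \ref{verma} translates their highest weights into those stated.

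By (1), a composition series is a path from $(0,0)$ to $(\ell,\ell)$ with unit steps in the region $i\le j$, followed by the chain of the $N_{i,i}$ with $i>\ell$. These paths are counted by the Catalan number. The order in (1) is total exactly when $\ell\le1$.
\end{proof}

For the algebra of \cite{JLPZ}, the module $N_{i,i}$ is their $\langle{\rm S}^i\1\rangle$ or $\langle{\rm R}^i\1\rangle$, and $N_{i,i+1}$ is its maximal submodule. The modules with $j\ge i+2$ do not appear there. Here is the first of them.

\begin{exa}
Let $\epsilon=\frac12$, $p=1$ and $r=2$, so that $h_M=0$ and $h_L=-\frac12$. Put
\[
u=\Big(L_{-1}^2+\frac6{c_M}M_{-2}-\frac3{c_M}Q_{-\frac32}Q_{-\frac12}\Big)\1 .
\]
Modulo $N_{1,1}=\langle Q_{-1/2}\1\rangle$, this is the subsingular vector ${\rm T}_{1,2}\1$ of \cite{JLPZ}. Direct computation gives
\[
Q_{\frac32}u=L_1Q_{\frac12}u=M_1Q_{\frac12}u=0,\qquad M_0u=2L_{-1}M_{-1}\1\in N_{2,2}.
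\]
So $\langle u\rangle$ does not contain $Q_{-1/2}\1$, and therefore $\langle u\rangle=N_{0,2}$. By contrast, ${\rm T}_{1,2}\1$ generates $N_{0,1}$. The submodule generated by a subsingular vector thus depends on the chosen representative.
\end{exa}

\begin{cor}\label{fd}
Let $\fg$ be $W(2,2)$ or the N=1 BMS superalgebra with $\epsilon=\frac12$.

$(1)$ The finite length modules in $\cO_p(\fg,c)$ with all composition factors among the $L[r]$, $r\in\bZ_+$, form a category equivalent to that of all finite-dimensional $\fl$-modules.

$(2)$ Let $r,s\in\bZ_+$. The space ${\rm Ext}^1(L[r],L[s])$ in $\cO_p(\fg,c)$, summed over the two parities of $L[s]$, has dimension at most one. For $\nu=1$ it is nonzero exactly when $|r-s|=1$. For $\nu=2$ it is nonzero exactly when $|r-s|=2$ or $r=s\ge2$.
\end{cor}

\begin{proof}
(1) On a finite-dimensional $\fl$-module, $\fl_+$ acts nilpotently for weight reasons. So does $\bar M$, which lies in $[\fl_{\bar0},{\rm rad}\,\fl_{\bar0}]$. Hence the module is admissible. Its composition factors are highest weight modules with $\lambda_1=0$, so they are finite-dimensional irreducible $\mathfrak{sl}_2$-modules. These correspond to the $L[r]$ with $r\in\bZ_+$.

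(2) Write $\fl=\mathfrak{sl}_2\ltimes\fn$ with $\fn=\fl_{>0}$. An extension of $\bC^r$ by $\bC^s$ splits over $\mathfrak{sl}_2$. So the extensions are classified by the $\mathfrak{sl}_2$-maps $(\fn/[\fn,\fn])\otimes\bC^r\to\bC^s$. The module $\fn/[\fn,\fn]$ is irreducible of dimension $\nu+1$, and the Clebsch--Gordan rule gives the result.
\end{proof}

\begin{rem}
For $W(2,2)$ and $p=1$, the purely even objects in Corollary \ref{fd}(1) form the finite length category studied in \cite{APRY}. That paper identifies its semisimple part with ${\rm Rep}\,\mathfrak{sl}_2$ as a tensor category. Corollary \ref{fd} identifies the whole abelian category, but makes no claim about tensor products.

This category contains reducible highest weight modules, such as $V[3]/N_{0,2}$, whose factors are $L[3]$ and $L[1]$. So the assertion in \cite[Section 3]{APRY} that all its highest weight modules are irreducible needs to be amended.
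\end{rem}

\end{document}
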